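\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\0}{\bar 0}
\newcommand{\1}{\bar 1}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ind}{\operatorname{ind}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}
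\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\DS}{\operatorname{DS}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{subsection}

\begin{document}
\title{Complexity for arbitrary modules over classical Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be a classical Lie superalgebra and let $\F$ be the category of finite dimensional $\fg$-supermodules which are semisimple over $\fg_{\0}$. Boe, Kujawa and Nakano computed the complexity of the simple and Kac modules for $\gl(m|n)$, and asked for a theory of varieties which measures complexity. We determine the complexity and the $z$-complexity of every module in $\F$, for every classical $\fg$, in terms of a rank variety. When $\fg$ is basic, the complexity is the dimension of an explicit subset of $\fg_{\1}$. As applications we compute both invariants for all simple $\osp(m|2n)$-modules and decide a conjecture of Boe and Kujawa.
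\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\fg=\fg_{\0}\oplus\fg_{\1}$ be a complex Lie superalgebra which is \emph{classical}: $\fg_{\0}$ is the Lie algebra of a connected reductive group $G$ acting compatibly on $\fg_{\1}$. No simplicity is assumed. Write $\F$ for the category of finite dimensional $\fg$-supermodules which are semisimple over $\fg_{\0}$. Two invariants measure the minimal projective resolution $P_\bullet\to M$ of an object of $\F$. The \emph{complexity} $c_\F(M)$ is the rate of growth of $\dim P_d$. The \emph{$z$-complexity} $z_\F(M)$ is the rate of growth of the number of indecomposable summands of $P_d$.

For a finite group scheme both numbers equal the dimension of the cohomological support variety. In $\F$ that variety, $\V_{(\fg,\fg_{\0})}(M)$, is too small, already for $\gl(1|1)$. Boe, Kujawa and Nakano \cite{BKN4} computed the two invariants for the Kac and simple $\gl(m|n)$-modules. For example, a simple module of atypicality $k$ has complexity $(m+n)k-k^2+k$ and $z$-complexity $2k$. For these modules they found that
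\begin{align}
c_\F(M)&=\dim\X_M+\dim\V_{(\fg,\fg_{\0})}(M),\label{E:conjc}\\
z_\F(M)&=\dim\V_{(\ff,\ff_{\0})}(M),\label{E:conjz}
\end{align}
where $\X_M$ is the associated variety of Duflo and Serganova \cite{DS} and $\ff$ is a detecting subalgebra. They left open whether any theory of varieties computes complexity in general \cite[Section 2.7]{BKN4}.

El Turkey \cite{ET1,ET2} proved \eqref{E:conjc} and \eqref{E:conjz} for the simple modules of $\osp(2|2n)$, $\osp(m|2)$, $D(2,1;\alpha)$, $G(3)$ and $F(4)$, all of defect one. Boe and Kujawa \cite{BK} proved them for the thick Kac modules of $\mathfrak p(n)$, and conjectured them for every module over every stable classical Lie superalgebra. See \cite[Section 3.2]{DK} for a survey. These results concern particular families of modules and rest on explicit resolutions or on Kazhdan--Lusztig theory.

The aim of this paper is a formula for every $\fg$ and every $M$. Fix a maximal torus and a Borel subgroup $T\subseteq B\subseteq G$, with Lie algebras $\ft\subseteq\fb$, and let $U$ be the unipotent radical of $B$. For $x\in\fg_{\1}$ put $x^2=\frac12[x,x]$. When $x^2$ is semisimple, let $\DS_xM$ be the cohomology of $x$ acting on the kernel of $x^2$ in $M$. Consider the rank variety
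\[
\Y_M=\{x\in\fg_{\1}\mid x^2\in\ft,\ \DS_xM\neq0\}.
\]
Each irreducible component $Z$ of $\Y_M$ is stable under the centralizer $L$ of $\{x^2\mid x\in Z\}$ in $G$. Let $\kappa(Z)$ be the Krull dimension of $\C[Z]^{U\cap L}$. Let $\rho(Z)$ be the number of positive coroots of $G$ which pair nontrivially with some weight of this ring. Our main result, Theorem~\ref{T:main}, is that
\begin{equation}\label{E:main}
z_\F(M)=\max_Z\kappa(Z),\qquad c_\F(M)=\max_Z\big(\kappa(Z)+\rho(Z)\big).
\end{equation}
If $\fg$ is \emph{basic}, that is, has a nondegenerate invariant supersymmetric even form, then the second formula becomes
\begin{equation}\label{E:basic}
c_\F(M)=\dim\{x\in\fg_{\1}\mid x^2\text{ is a semisimple element of }\fb,\ \DS_xM\ne0\}.
\end{equation}
This answers the question of \cite{BKN4}.

For $\gl(m|n)$, $\osp(m|2n)$, $D(2,1;\alpha)$, $G(3)$ and $F(4)$ we deduce that \eqref{E:conjz} holds for every $M$. For these algebras we also obtain a corrected form of \eqref{E:conjc}, which shows that its right side is always an upper bound. A simple $\osp(m|2n)$-module $V$ of atypicality $k$ satisfies both identities, with
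\[
c_\F(V)=k(m+2n-2k+1),\qquad z_\F(V)=2k.
\]
On the other hand, the conjecture is false as stated. Both identities fail for $\mathfrak q(2)$, and the first fails already for the trivial module.

The proof of \eqref{E:main} needs no character formulas and no classification of simple modules. It is an induction over the closed $G$-stable subsets of $\fg_{\1}$, in the spirit of Quillen's stratification theorem. The use of $x$ as an operator on a trivial bundle with fibre $M$ goes back to \cite{DS}; see also \cite{GHSS}. Our complexes are versions of the Cartan model of equivariant cohomology. The key step is a localization estimate which is uniform in the coefficient module. It is related to the localization theorem of Serganova and Sherman \cite{SS2}. Two byproducts have precedents. The description of $\V_{(\fg,\fg_{\0})}(M)$ by a rank variety is known for simple $\fg$ \cite{LNZ,GGNW}. So is the detection of projectivity by odd elements with semisimple square \cite{SS1,SV}. General results of both kinds, due to Pevtsova, Serganova and Sherman, are announced in \cite{SSV}.

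Here is the plan. Section~\ref{S:prelim} fixes notation and introduces a size function which treats both invariants at once. Section~\ref{S:support} studies $\Y_M$. Section~\ref{S:coeff} constructs cohomology with coefficients in equivariant coherent sheaves on $\fg_{\1}$, and Section~\ref{S:local} proves the localization estimate. The upper and lower bounds in \eqref{E:main} are established in Section~\ref{S:main}. Section~\ref{S:basic} treats basic Lie superalgebras, and Section~\ref{S:examples} contains the counterexamples.

\section{Preliminaries}\label{S:prelim}

\subsection{Classical Lie Superalgebras}
We keep the notation of the introduction and say ``module'' for ``supermodule''. Let $\Phi$ be the root system of $(G,T)$, let $\Phi^+$ be the roots of $\fn=\Lie U$, and let $W$ be the Weyl group. The Jacobi identity gives $[x^2,x]=0$ for $x\in\fg_{\1}$. The category $\F$ has enough projectives, and its projectives and injectives coincide \cite{BKN3}. By \cite{BKN1} we have $\Ext^d_\F(M,N)=\HH^d(\fg,\fg_{\0};M^*\otimes N)$.

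Call a module in $\F$ \emph{rational} if its $\fg_{\0}$-action integrates to $G$. The minimal projective resolution of a rational module consists of rational modules. It suffices to treat rational modules, for the following reason. Given $M$, let $G'$ be the Zariski closure of the subgroup of $G\times GL(M)$ generated by the exponentials of the diagonal copy of $\fg_{\0}$. This group is connected and reductive, and $\Lie G'=\fg_{\0}\oplus\mathfrak z$, where $\mathfrak z$ is the kernel of the projection to $\fg_{\0}$. The algebra $\mathfrak z$ is central, kills $\fg_{\1}$, and acts on $M$ by commuting semisimple $\fg$-endomorphisms. So $M$ is a rational module for the classical Lie superalgebra $\fg\oplus\mathfrak z$. Decomposing $M$ under $\mathfrak z$ shows that its minimal resolutions over $\fg$ and over $\fg\oplus\mathfrak z$ agree. The variety $\Y_M$ and the numbers $\kappa(Z)$, $\rho(Z)$ are also unchanged.

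From now on all modules are rational, and $M\neq0$ is fixed.

\subsection{Complexity}\label{SS:size}
The \emph{rate of growth} of a sequence of nonnegative integers $a_d$ is the least integer $c\ge0$ with $a_d=O(d^{c-1})$. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, where any degree $d$ that occurs is taken large. The constant may depend on $\fg$, on $M$ and on other fixed data, but not on $d$ or on a module which is being varied. We write $a\asymp b$ if $a\lesssim b\lesssim a$.

Fix $\epsilon\in\{0,1\}$. For a weight $\mu$ of $T$ set
\[
w(\mu)=\prod_{\alpha\in\Phi^+}\big(1+|\langle\mu,\alpha^\vee\rangle|\big)^\epsilon .
\]
This function is invariant under $W$ and under $-1$, and $w(\mu+\nu)\le w(\mu)w(\nu)$. Let $L\supseteq T$ be a Levi subgroup of $G$ and let $E$ be a finite dimensional $L$-module. Define $|E|_L$ to be the sum of $w(\mu)$ over the highest weights $\mu$ of the simple summands of $E$, counted with multiplicity. Then $|E^*|_L=|E|_L$, and $|E'\otimes E|_L\lesssim|E|_L$ for fixed $E'$. If $\epsilon=0$, then $|E|_G$ is the length of $E$. If $\epsilon=1$, then $|E|_G\asymp\dim E$ by Weyl's formula.

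Let $V_0(\lambda)$ be the simple $G$-module of highest weight $\lambda$. Let $\fu_{\0}$ be the nilradical of a parabolic subalgebra of $\fg_{\0}$ with Levi factor $\Lie L$. By Kostant's theorem \cite{Ko}, $\HH^\bullet(\fu_{\0},V_0(\lambda))$ is a sum of at most $|W|$ distinct simple $L$-modules. Their highest weights lie within a fixed distance of $W\lambda$, and none of these modules occurs for two different $\lambda$. Hence, for $G$-modules $E$ and $L$-modules $E'$,
\begin{equation}\label{E:kostant}
\begin{gathered}
|\HH^\bullet(\fu_{\0},E)|_L\lesssim|E|_G,\\
\sum_\lambda w(\lambda)\dim\big(E'\otimes\HH^\bullet(\fu_{\0},V_0(\lambda))\big)^L\lesssim|E'|_L .
\end{gathered}
\end{equation}

\subsection{Projective Modules}\label{SS:proj}
Let $V$ range over the simple $\fg$-modules, up to isomorphism and change of parity. Choose $\lambda_V$ with $V_0(\lambda_V)\subseteq V$. The projective cover of $V$ is a summand of $U(\fg)\otimes_{U(\fg_{\0})}V_0(\lambda_V)$, which is $\Lambda^\bullet(\fg_{\1})\otimes V_0(\lambda_V)$ as a $G$-module (cf.\ \cite[Section 5.1]{BKN4}). Thus the size of this cover is $\asymp w(\lambda_V)$, and each weight equals $\lambda_V$ for at most $2^{\dim\fg_{\1}}$ modules $V$. For the minimal resolution of $M$ we obtain
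\begin{equation}\label{E:Pd}
|P_d|_G\asymp\sum_Vw(\lambda_V)\dim\HH^d(\fg,\fg_{\0};M^*\otimes V).
\end{equation}
The rate of growth of $|P_d|_G$ is $z_\F(M)$ when $\epsilon=0$, and $c_\F(M)$ when $\epsilon=1$. Since $P_{d+1}$ is a summand of the module induced from a $G$-submodule of $P_d$, we also have
\begin{equation}\label{E:step}
|P_{d+1}|_G\lesssim|P_d|_G .
\end{equation}

\section{Support Varieties}\label{S:support}

\subsection{}
Let $Z\subseteq\fg_{\1}$ be an irreducible closed cone with $x^2\in\ft$ for all $x\in Z$. Let $T_Z$ be the smallest subtorus of $T$ whose Lie algebra contains all these squares, and let $L_Z$ be its centralizer in $G$. A weight $\beta$ of $T$ is trivial on $T_Z$ if and only if $\beta(x^2)=0$ for all $x\in Z$.

\begin{lemma}\label{L:closed}
\begin{itemize}
\item[(a)] The torus $T_Z$ fixes $Z$ pointwise.
\item[(b)] If $x^2\in\ft$, then $\DS_xM=0$ if and only if $\id_M\in[x,\End_\C M]$.
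\item[(c)] The set $\Y_M$ is a closed cone, and $\Y_{M^*}=\Y_M$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $x_\beta$ be the component of $x$ of weight $\beta$. From $[x^2,x]=0$ we get $\beta(x^2)x_\beta=0$. Since $Z$ is irreducible, one of the two factors vanishes identically on $Z$.

(b) Suppose $[x,\eta]=\id_M$. Projecting $\eta$ to the centralizer of $x^2$ gives a contraction of the kernel of $x^2$. Conversely, a contraction of this kernel extends to $M$ by using $x/2c$ on the eigenspace of $x^2$ with eigenvalue $c\neq0$.

(c) Let $Z$ be a component of $\{x\mid x^2\in\ft\}$. For $x\in Z$, the operator $[x,-]$ is a differential on the algebra $(\End_\C M)^{T_Z}$. By (a), (b) and averaging over $T_Z$, we have $x\notin\Y_M$ exactly when the unit of this algebra is a coboundary, that is, when the algebra is acyclic. This is an open condition on $x$. Finally, $\DS_x$ commutes with duality.
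\end{proof}

\subsection{}
Let $K\subseteq G$ be reductive. Let $Z$ be a $K$-stable affine subscheme of $\fg_{\1}$ on which $x^2\in\Lie K$ holds scheme-theoretically. Then $\eta\mapsto[x,\eta]$ is a differential on $(\C[Z]\otimes\End_\C M)^K$. Indeed, for equivariant $\eta$ the bracket $[x^2,\eta]$ is the derivative of $\eta$ along the vector field $[x^2,x]=0$.

\begin{lemma}\label{L:orbit}
Suppose that $K\cdot x_0$ is closed in $Z$ and that $\id_M\in[x_0,\End_\C M]$. Then there is $a\in\C[Z]^K$ such that $a(x_0)=1$ and $a\cdot\id_M$ is a coboundary.
\end{lemma}

\begin{proof}
The stabilizer of $x_0$ is reductive, so we can choose an odd solution of $[x_0,\eta_0]=\id_M$ which it fixes. Since the orbit is closed, $\eta_0$ extends to an odd $\eta\in(\C[Z]\otimes\End_\C M)^K$. Put $b=[x,\eta]$ and $a=\det b$. By the Cayley--Hamilton theorem, $a\cdot\id_M=b\,p(b)$ for a polynomial $p$ with coefficients in $\C[Z]^K$. As $p(b)$ is a cocycle, $a\cdot\id_M=[x,\eta\,p(b)]$.
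\end{proof}

Put $A=\C[\fg_{\1}]$, so that $\HH^\bullet(\fg,\fg_{\0};\C)=A^G$. Let $\pi\colon\fg_{\1}\to\operatorname{Spec}A^G$ be the quotient map. By definition \cite{BKN1}, $\V_{(\fg,\fg_{\0})}(M)$ is the zero set of those $a\in A^G$ for which $a\cdot\id_M$ is a coboundary in $(A\otimes\End_\C M)^G$.

\begin{prop}\label{P:cohsupp}
We have $\V_{(\fg,\fg_{\0})}(M)=\pi(\Y_M)$.
\end{prop}

\begin{proof}
If $a\cdot\id_M=[x,\eta]$, then $a$ vanishes on $\Y_M$ by Lemma~\ref{L:closed}(b). Conversely, let $G\cdot x$ be the closed orbit over a point of $\V_{(\fg,\fg_{\0})}(M)$. The stabilizer of $x$ is reductive, and $x^2$ is a central element of its Lie algebra. So $x^2$ is semisimple, and we may assume $x^2\in\ft$. Now Lemma~\ref{L:orbit} forces $x\in\Y_M$.
\end{proof}

\subsection{Toral Cones}\label{SS:toral}
Call an irreducible closed cone $Z\subseteq\fg_{\1}$ \emph{toral} if its squares lie in $\ft$ and it is stable under $L_Z$. Let $Z'$ be a closed $G$-stable cone and let $Z$ be a component of $\Y_M\cap Z'$. Then $L_Z\cdot Z$ is irreducible and lies in $\Y_M\cap Z'$, so $Z$ is toral.

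For a toral cone $Z$ put $R_Z=\C[Z]^{U\cap L_Z}$. This is a finitely generated graded domain \cite[Theorem 9.4]{Gr}. Define
\[
\kappa(Z)=\dim R_Z,\qquad
\Phi^+(Z)=\{\alpha\in\Phi^+\mid\langle\mu,\alpha^\vee\rangle\ne0\text{ for some weight $\mu$ of }R_Z\},
\]
and set $\rho(Z)=|\Phi^+(Z)|$. The Borel subgroups of $L_Z$ containing $T$ are conjugate under its Weyl group, so $\kappa(Z)$ and $\rho(Z)$ do not depend on $B$.

Suppose $Z_1\subseteq Z_2$ are toral. Then $L_{Z_1}\supseteq L_{Z_2}$, so $R_{Z_1}$ is contained in $\C[Z_1]^{U\cap L_{Z_2}}$, which is a quotient of $R_{Z_2}$. Therefore
\begin{equation}\label{E:monotone}
\kappa(Z_1)\le\kappa(Z_2),\qquad\rho(Z_1)\le\rho(Z_2).
\end{equation}

\begin{lemma}\label{L:count}
Let $Z$ be toral and $L=L_Z$. Let $F$ be a finitely generated graded $L$-equivariant $\C[Z]$-module. Then
\[
|F_d|_L\lesssim d^{\,\kappa(Z)+\epsilon\rho(Z)-1}.
\]
If $Z\ne\{0\}$ and $\supp F=Z$, then the reverse inequality also holds. Moreover, if $\Phi_L$ is the root system of $L$, then
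\begin{equation}\label{E:dimZ}
\dim Z=\kappa(Z)+|\Phi^+(Z)\cap\Phi_L|.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $Z\ne\{0\}$. Write $R=R_Z$, $\kappa=\kappa(Z)$ and $\rho=\rho(Z)$. Since $R$ is a domain and $R_1\neq0$, we have $\dim R_d\asymp d^{\kappa-1}$. The weights $\mu$ of $R_d$ have norm $O(d)$, so $w(\mu)\lesssim d^{\epsilon\rho}$. This proves the upper bound for $\C[Z]$. It follows for $F$, which is a quotient of $\C[Z]\otimes E$ for a finite dimensional graded $L$-module $E$.

Now assume $\supp F=Z$. Choose a nonzero finite dimensional homogeneous $L$-submodule $E$ of $\Hom_{\C[Z]}(F,\C[Z])$. The image of $E\otimes F\to\C[Z]$ is a nonzero graded $L$-stable ideal $J$, and it suffices to bound $|J_d|_L$ from below. Multiply a highest weight vector of $J$ by a suitable product of weight vectors of $R$. This gives a nonzero $a\in J\cap R$, of some degree $e>0$, whose weight $\mu_0$ pairs nontrivially with $\alpha^\vee$ for all $\alpha\in\Phi^+(Z)$. Fix a small $\theta>0$ and put $n=\lfloor(1-\theta)d/e\rfloor$. The space $a^nR_{d-ne}\subseteq J_d$ consists of highest weight vectors and has dimension $\asymp d^{\kappa-1}$. Its weights are $n\mu_0+O(\theta d)$. If $\theta$ is small enough, all of them satisfy $w(\mu)\gtrsim d^{\epsilon\rho}$. This proves the lower bound.

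For \eqref{E:dimZ}, repeat the argument with $F=\C[Z]$, with $\epsilon=1$, and with only the roots of $L$ in the definition of $w$. Then $|F_d|_L\asymp\dim\C[Z]_d$.
\end{proof}

\section{Cohomology with Coefficients}\label{S:coeff}

\subsection{Admissible Modules}\label{SS:adm}
For $\omega\in\fg_{\0}^*$ we view $\omega(x^2)$ as an element of $A$ of degree two. Let $H\subseteq G$ be a closed connected subgroup with Lie algebra $\fh$. Choose a basis $y_a$ of $\fh$ and extend the dual basis to functionals $\omega_a$ on $\fg_{\0}$. An \emph{admissible $H$-module} is a finitely generated graded $H$-equivariant $A$-module $F$ such that
\begin{itemize}
\item[(i)] $\omega(x^2)F=0$ whenever $\omega$ vanishes on $\fh$;
\item[(ii)] the operator $\vartheta_F=\sum_a\omega_a(x^2)\,y_a$ is zero on $F$.
\end{itemize}
Because $[x^2,x]=0$, the ring $A$ is an admissible $G$-module, and $\vartheta_F$ is $A$-linear whenever (i) holds. Graded equivariant subquotients of admissible modules are admissible.

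Let $N$ be a $\fg$-module. Put $x_N=\sum_i\xi_i\otimes e_i$, where $e_i$ and $\xi_i$ are dual bases of $\fg_{\1}$ and $\fg_{\1}^*$. Regard $F$ as purely even and $\fh^*$ as odd. On $\Lambda^\bullet(\fh^*)\otimes F\otimes N$ consider the odd operator
\[
\delta=\partial+x_N-\iota .
\]
Here $\partial$ is the Chevalley--Eilenberg differential of $\fh$ with coefficients in $F\otimes N$, and $\iota$ is contraction with $x^2$. It raises by one the \emph{total degree}, which is the exterior degree plus the degree in $F$.

We claim that $\delta^2=0$. The operator $x_N$ anticommutes with $\partial$ and with $\iota$, so $\delta^2=x_N^2-(\partial\iota+\iota\partial)$. For $\omega\in\fh^*$ and $y\in\fh$ we have
\begin{equation}\label{E:cartan}
(\iota\partial\omega)(y)=-\omega([x^2,y]),\qquad(\partial\iota\omega)(y)=-\omega([y,x^2]).
\end{equation}
Hence $\partial\iota+\iota\partial$ commutes with multiplication by $\fh^*$. On $F\otimes N$ it equals $\vartheta_F+x_N^2=x_N^2$. This proves the claim.

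For a reductive subgroup $K\subseteq H$ we obtain the subcomplex
\[
C(H,K;F,N)=\big(\Lambda^\bullet(\fh/\Lie K)^*\otimes F\otimes N\big)^K .
\]
It is exact in $F$ and in $N$, and $\delta$ obeys the Leibniz rule for the evident products. Let $Q\supseteq T$ be a parabolic subgroup of $G$, possibly $G$ itself, with Levi factor $L\supseteq T$. We write $\HH^\bullet_Q(F,N)$ for the cohomology of $C(Q,L;F,N)$. The complex $C(G,G;A,N)$ is the standard relative complex, so
\begin{equation}\label{E:relative}
\HH^\bullet_G(A,N)=\HH^\bullet(\fg,\fg_{\0};N).
\end{equation}

\subsection{}
The next two lemmas let us pass between $G$ and its parabolic subgroups.

\begin{lemma}\label{L:induce}
Let $F$ be an admissible $Q$-module. Each $R^q\Ind_Q^GF$ is an admissible $G$-module supported in $G\cdot\supp F$, and there is a spectral sequence
\[
E_2^{p,q}=\HH^p_G(R^q\Ind_Q^GF,N)\Rightarrow\HH^{p+q}_Q(F,N).
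\]
\end{lemma}

\begin{proof}
The module $F$ defines a $G$-equivariant coherent sheaf on $G\times_Q\fg_{\1}=G/Q\times\fg_{\1}$, whose cohomology groups are the $R^q\Ind_Q^GF$. Since $G/Q$ is projective, these are finitely generated over $A$ and have the stated support. The operator $\vartheta$ on them is induced by the same operator on the sheaf. A local section is an $F$-valued function $s$ on an open subset of $G$ with $s(gq)=q^{-1}s(g)$. The tensor $x^2\in A\otimes\fg_{\0}$ is $G$-invariant, so $(\vartheta s)(g)=\vartheta_F(s(g))=0$. This proves admissibility.

Filter $C(Q,L;F,N)$ by the degree in $F$. The leading term of $\delta$ is $\partial$, so
\[
E_1^{p,q}=\HH^q(Q,F_p\otimes N)=(R^q\Ind_Q^GF_p\otimes N)^G .
\]
By naturality of the tensor identity, the next differential is $x_N$.
\end{proof}

\begin{lemma}\label{L:borel}
Let $F$ be an admissible $G$-module. There are admissible $B$-modules $F^{(p)}$, for $0\le p\le|\Phi^+|$, supported in $\supp F$, such that for all $N$ and $d$
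\[
\dim\HH^d_G(F,N)\le\sum_p\dim\HH^{d-p}_B(F^{(p)},N).
\]
\end{lemma}

\begin{proof}
We first apply the splitting principle. Extend each $\lambda\in\ft^*$ by zero on the root spaces. Then $\delta\lambda=\partial\lambda-\lambda(x^2)$ is a cocycle in $C(G,T;A,\C)$. By Borel's theorem \cite{Bo}, the classes of the $\partial\lambda$ generate $\HH^\bullet(\fg_{\0},\ft;\C)$. Choose homogeneous polynomials $p_1=1,p_2,\dots,p_{|W|}$ in the $\delta\lambda$ whose components of top exterior degree represent a basis of this ring. Multiplication by the $p_i$ gives a chain map from a sum of shifts of $C(G,G;F,N)$ to $C(G,T;F,N)$. Filter both sides by the degree in $F$. The map is an isomorphism on $E_1$, because
\[
\HH^\bullet(\fg_{\0},\ft;F\otimes N)=\HH^\bullet(\fg_{\0},\ft;\C)\otimes(F\otimes N)^G .
\]
So $\HH^d_G(F,N)$ is a summand of the cohomology of $C(G,T;F,N)$ in degree $d$.

Let $\fn^-$ be the opposite of $\fn$, and identify it with $\fg_{\0}/\fb$. Let $\iota_-$ be contraction with the $\fn^-$-component of $x^2$. Let $F^{(p)}$ be the $p$th homology of the $B$-equivariant Koszul complex $(\Lambda^\bullet(\fg_{\0}/\fb)^*\otimes F,\iota_-)$. Condition (i) for $B$ holds for $F^{(p)}$. To check (ii), let $\partial_-$ be the Chevalley--Eilenberg differential of $\fn^-$, and let $\vartheta^\fb$ be the operator in (ii) formed with a basis of $\fb$. On the Koszul complex we have
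\[
\partial_-\iota_-+\iota_-\partial_-=-\vartheta^\fb .
\]
Indeed, on $F$ this is the equation $\vartheta_F=0$. On $\omega\in(\fn^-)^*$, the computation \eqref{E:cartan} shows that the left side gives $y\mapsto\omega([h,y])$, where $h$ is the $\fb$-component of $x^2$. This is $-\vartheta^\fb\omega$. Both sides obey the Leibniz rule, so the identity follows. Thus $\vartheta^\fb$ is null-homotopic and $F^{(p)}$ is admissible.

Finally, decompose $\delta$ on $C(G,T;F,N)$ according to the change in the exterior degree in $(\fn^-)^*$. The change is $-1$, $0$ or $1$. The first component is $-\iota_-$. The second is given by the formula for the differential of $C(B,T;\Lambda^\bullet(\fg_{\0}/\fb)^*\otimes F,N)$. The second page of the resulting spectral sequence consists of the groups $\HH^{d-p}_B(F^{(p)},N)$.
\end{proof}

\subsection{Vanishing}
We now show that points outside $\Y_M$ do not contribute to cohomology.

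\begin{lemma}\label{L:vanish}
Let $Z$ be an irreducible closed $B$-stable cone whose squares lie in $\fb$. Let $\varphi\in\C[Z]$ be a nonzero homogeneous $B$-eigenvector which vanishes on $Z\cap\Y_M$. Let $F$ be an admissible $B$-module which is a torsion free $\C[Z]$-module. Then there is an integer $k$ such that
\[
\HH^\bullet_B(F,M^*\otimes V)\to\HH^\bullet_B(F/\varphi^kF,M^*\otimes V)
\]
is injective for all $V$.
\end{lemma}

\begin{proof}
Consider the differential graded algebra
\[
\mathcal A=\big(\Lambda^\bullet(\fn^*)\otimes\C[Z][\varphi^{-1}]\otimes\End_\C M^*\big)^T
\]
with differential $\delta$. We claim that its unit is a coboundary.

Let $\omega_\alpha$, for $\alpha\in\Phi^+$, be a weight basis of $\fn^*$. Let $Z''$ be the subscheme of $Z\setminus\{\varphi=0\}$ defined by the functions $\omega_\alpha(x^2)$. Its points have square in $\ft$ and lie outside $\Y_{M^*}$. By Lemmas~\ref{L:closed} and~\ref{L:orbit}, the ideal of those $a\in\C[Z'']^T$ for which $a\cdot\id$ is a coboundary lies in no maximal ideal. So it contains $1$. Lifting a primitive of $\id$, we find an odd $\eta_0\in\mathcal A$ of exterior degree zero with
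\[
[x,\eta_0]=1+\sum_\alpha\omega_\alpha(x^2)\,a_\alpha ,
\]
where the $a_\alpha$ are even and $\omega_\alpha a_\alpha\in\mathcal A$. Put $\eta_1=\eta_0+\sum_\alpha\omega_\alpha a_\alpha$. Then $\delta\eta_1-1$ has positive exterior degree, so the cocycle $\delta\eta_1$ is invertible. The element $\eta=\eta_1(\delta\eta_1)^{-1}$ satisfies $\delta\eta=1$, which proves the claim. We may replace $\eta$ by its component of degree $-1$.

Choose $k$ so that $\varphi^k\eta$ has no denominators. Multiplication by $\eta$ maps $C(B,T;\varphi^kF,M^*\otimes V)$ to $C(B,T;F,M^*\otimes V)$, and it is a null-homotopy of the inclusion. The long exact sequence finishes the proof.
\end{proof}

\section{Localization}\label{S:local}

\subsection{}\label{SS:setup}
In this section $Z$ is a toral cone, $L=L_Z$, and $\fl=\fg^{T_Z}$. Thus $Z\subseteq\fl_{\1}$. Choose a cocharacter $\gamma$ of $T_Z$ which pairs nontrivially with every nonzero $T_Z$-weight of $\fg$. Let $\fu=\fu_{\0}\oplus\fu_{\1}$ be the sum of the positive $\gamma$-weight spaces of $\fg$. Let $Q=L\ltimes U_Q$ be the parabolic subgroup of $G$ with $\Lie U_Q=\fu_{\0}$. The cone $Z+\fu_{\1}$ is $Q$-stable, and its squares lie in $\Lie T_Z+\fu_{\0}$.

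Let $D\in A^G$ be the elementary symmetric function of degree $\dim\fg-\dim\fl$ in the eigenvalues of $\ad x^2$ on $\fg$. On $Z$ it is the determinant of $\ad x^2$ on $\fg/\fl$, so it does not vanish identically. Contracting with $\gamma$ shows that $D(x+y)=D(x)$ for $x\in Z$ and $y\in\fu_{\1}$. Let $Z_D\subseteq Z$ be the open set where $D\neq0$. For $x\in Z_D$ the map $\ad x\colon\fu_{\0}\to\fu_{\1}$ is bijective. It follows that the action map
\begin{equation}\label{E:slice}
U_Q\times Z_D\longrightarrow Z_D+\fu_{\1}
\end{equation}
is an isomorphism. Indeed, in exponential coordinates it is a $\gamma$-equivariant polynomial map between vector bundles over $Z_D$, with positive weights and invertible linear part.

Let $F$ be an admissible $L$-module which is a torsion free $\C[Z]$-module. Put
\[
F^+=F\otimes_{\C[Z]}\C[Z+\fu_{\1}]=F\otimes S^\bullet(\fu_{\1}^*),
\]
where $U_Q$ acts trivially on $F$. The operator $\vartheta_{F^+}$ is $A$-linear and vanishes on $F\otimes1$, so $F^+$ is an admissible $Q$-module. Define
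\[
\W(F,N)=C(T_ZU_Q,T_Z;F^+,N)=\big(F\otimes\Lambda^\bullet(\fu_{\0}^*)\otimes S^\bullet(\fu_{\1}^*)\otimes N\big)^{T_Z}.
\]
This is an $L$-equivariant complex of $\C[Z]$-modules, and $\W(F,N)^L=C(Q,L;F^+,N)$.

Call the degree in $\Lambda^\bullet(\fu_{\0}^*)\otimes S^\bullet(\fu_{\1}^*)$ the \emph{$\fu$-degree}. For $x\in Z$ and $y\in\fu_{\1}$ we have $(x+y)^2=x^2+[x,y]+y^2$. Hence $\delta=\delta_0+\delta_1$, where $\delta_i$ raises the $\fu$-degree by $i$. The operator $\delta_1$ does not involve $F$. It is the differential of $C(U_Q,1;\C[\fu_{\1}],N)$, whose cohomology we denote by $\HH^\bullet(\fu,N)$.

Suppose that $N$, as a $G$-module, is a summand of $E\otimes V_0(\lambda)$. Filter first by the degree in $\fu_{\1}^*$, and then filter $S^\bullet(\fu_{\1}^*)\otimes E$ so that $U_Q$ acts trivially on the sections. This gives an embedding of $L$-modules
\begin{equation}\label{E:ucoh}
\HH^j(\fu,N)\hookrightarrow S^{\le j}(\fu_{\1}^*)\otimes E\otimes\HH^\bullet(\fu_{\0},V_0(\lambda)).
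\end{equation}

\subsection{A Uniform Estimate}
What matters in the next result is that $k$ and $s$ do not depend on $N$.

\begin{prop}\label{P:local}
There are integers $k,s\geq0$, depending only on $Z$ and $\gamma$, such that the following hold for all $F$ as above and all $N$.
\begin{itemize}
\item[(a)] With $e=\deg D^s$,
\[
\dim\big(D^s\cdot\HH^d_Q(F^+,N)\big)\le\sum_{j=0}^k\dim\big(F_{d+e-j}\otimes\HH^j(\fu,N)\big)^L .
\]
\item[(b)] The projection of $\W(F,N)$ onto its part $(F\otimes N)^{T_Z}$ of $\fu$-degree zero becomes a quasi-isomorphism after inverting $D$.
\end{itemize}
\end{prop}

\begin{proof}
Put $R=\C[Z][D^{-1}]$ and $\Omega=R\otimes\Lambda^\bullet(\fu_{\0}^*)\otimes S^\bullet(\fu_{\1}^*)$. Let $\Gamma$ be the $R$-linear derivation of $\Omega$ which multiplies a weight vector by minus its $\gamma$-weight. Its eigenvalues on $\fu^*$ lie between $1$ and some integer $n_0$. Let $\delta_\Omega=\partial-\iota$, where $\partial$ is the differential of $\fu_{\0}$ and $\iota$ is contraction with $[x,y]+y^2$. This is an odd $R$-linear derivation of $\Omega$ which commutes with $\Gamma$. For $\omega\in\fu_{\0}^*$, the computation \eqref{E:cartan} gives
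\[
\delta_\Omega^2\,\omega=-\omega([x^2,\,\cdot\,])\in R\otimes\fu_{\0}^* .
\]

Choose a weight basis $\omega_i$ of $\fu_{\0}^*$. The part of $\delta_\Omega\omega_i$ of $\fu$-degree one is the linear form $y\mapsto-\omega_i([x,y])$. These forms are an $R$-basis of $R\otimes\fu_{\1}^*$. By induction on the $\Gamma$-degree, $\Omega$ is the free supercommutative $R$-algebra on the $\omega_i$ and the $\delta_\Omega\omega_i$. We may therefore define an odd $R$-linear $L$-equivariant derivation $\sigma$ by
\[
\sigma(\omega)=0,\qquad\sigma(\delta_\Omega\omega)=\Gamma\omega\qquad(\omega\in\fu_{\0}^*).
\]
Checking on generators gives $\delta_\Omega\sigma+\sigma\delta_\Omega=\Gamma$. The image of $\sigma$ lies in the ideal generated by $\fu_{\0}^*$. Also, for some $r$ the derivation $D^r\sigma$ has no denominators.

Let $\sigma$ and $\Gamma$ act on $\W'=\W(F,N)[D^{-1}]$ through the factor $\Omega$. Let $y_j$ and $\eta_j$ be dual weight bases of $\fu_{\1}$ and $\fu_{\1}^*$. The terms of $\delta-\delta_\Omega$ are operators on $N$ multiplied by elements of $R$, by the $\omega_i$, or by the $\eta_j$. Since $\sigma$ kills $R$ and the $\omega_i$, we find
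\[
\Theta:=\delta\sigma+\sigma\delta=\Gamma+\nu,\qquad\nu=\sum_j\sigma(\eta_j)\,y_j .
\]
The operator $\nu$ strictly raises the exterior degree. It raises the $\Gamma$-degree by at least $1$ and at most $n_0$.

Put $n_1=\dim\fu_{\0}$, and let $\W'_+$ be the subcomplex of positive $\Gamma$-degree. On $\W'_+$ the operator $\Theta$ is invertible, with
\[
\Theta^{-1}=\sum_{j=0}^{n_1}(-\Gamma^{-1}\nu)^j\,\Gamma^{-1}.
\]
It is also null-homotopic there, so $\W'_+$ is acyclic. This proves (b).

Both $\sigma$ and $\Theta$ map $\W'$ into $\W'_+$. Put $\chi=\Theta^{-1}\sigma$. Then $\delta\chi+\chi\delta=1-\Pi$, where $\Pi$ is zero on $\W'_+$ and
\[
\Pi v=\sum_{j=0}^{n_1}(-\Gamma^{-1}\nu)^jv
\]
for $v$ of $\Gamma$-degree zero. So the image of $\Pi$ has $\Gamma$-degree, and hence $\fu$-degree, at most $k=n_0n_1$. With $s=r(n_1+1)$, the operator $D^s\chi$ preserves $\W(F,N)\subseteq\W'$. All these operators commute with $L$. Therefore every class in $D^s\cdot\HH^d_Q(F^+,N)$ is represented by a cocycle of $\fu$-degree at most $k$.

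Filter the classes of total degree $d+e$ by the least $\fu$-degree $j$ of a representative. The top component of such a representative is a $\delta_1$-cocycle. If that component equals $\delta_1c$, then subtracting $\delta c$ lowers $j$. So the $j$th section of the filtration is a subquotient of $(F_{d+e-j}\otimes\HH^j(\fu,N))^L$. This proves (a).
\end{proof}

\section{Complexity for Arbitrary Modules}\label{S:main}

\subsection{}
We can now prove the main result.

\begin{theorem}\label{T:main}
Let $\fg$ be a classical Lie superalgebra and let $M\ne0$ be in $\F$. Then
\[
z_\F(M)=\max_Z\kappa(Z),\qquad c_\F(M)=\max_Z\big(\kappa(Z)+\rho(Z)\big),
\]
where $Z$ runs over the irreducible components of $\Y_M$. The module $M$ is projective if and only if $\Y_M=\{0\}$. If $M$ is not projective, then $\dim P_d\asymp d^{\,c_\F(M)-1}$, and the number of indecomposable summands of $P_d$ is $\asymp d^{\,z_\F(M)-1}$.
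\end{theorem}

Put $m_\epsilon=\max_Z(\kappa(Z)+\epsilon\rho(Z))$. By \eqref{E:monotone}, this is also the maximum over all toral cones in $\Y_M$. It is zero exactly when $\Y_M=\{0\}$. In a self-injective category a module with a finite projective resolution is projective. So, by Section~\ref{SS:proj}, the theorem follows from Propositions~\ref{P:upper} and~\ref{P:lower} below.

\subsection{The Upper Bound}
Call an admissible module $F$ for a parabolic subgroup $Q\subseteq G$ \emph{small} if
\[
\sum_Vw(\lambda_V)\dim\HH^d_Q(F,M^*\otimes V)\lesssim d^{\,m_\epsilon-1}.
\]
Smallness passes to direct summands and is unaffected by shifts of the grading. If two terms of a short exact sequence are small, then so is the third.

We also use the usual d\'evissage. An associated prime of an admissible module is graded and stable under the connected group. The submodule killed by a maximal associated prime is torsion free modulo that prime. Hence every admissible module has a finite filtration whose sections are admissible and torsion free over the coordinate rings of irreducible stable cones.

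\begin{prop}\label{P:upper}
Every admissible $G$-module is small. In particular, $|P_d|_G\lesssim d^{\,m_\epsilon-1}$.
\end{prop}

\begin{proof}
The second assertion is the case $F=A$, by \eqref{E:Pd} and \eqref{E:relative}. We prove the first by induction on $n=\dim\supp F$. The inductive hypothesis and Lemma~\ref{L:induce} give the following.
\begin{itemize}
\item[($*$)] An admissible module $F'$ for a parabolic subgroup is small whenever $\dim(G\cdot\supp F')<n$.
\end{itemize}
We may assume that $F$ is a torsion free $\C[Z]$-module, where $Z$ is an irreducible $G$-stable cone of dimension $n$. Let $Z^\flat$ be the closure of $G\cdot(Z\cap\Y_M)$.

\smallskip
\emph{Case 1: $Z^\flat\neq Z$.} By Lemma~\ref{L:borel}, it suffices to show that every admissible $B$-module $F'$ supported in $Z$ is small. We use a second induction, on $\dim\supp F'$. We may assume that $F'$ is torsion free over $\C[Z']$, where $Z'\subseteq Z$ is an irreducible $B$-stable cone with squares in $\fb$. If $Z'\subseteq Z^\flat$, then ($*$) applies. Otherwise the ideal of $Z'\cap Z^\flat$ in $\C[Z']$ is nonzero, graded and $B$-stable, so it contains a homogeneous $B$-eigenvector $\varphi$. Each $F'/\varphi^kF'$ is small by the second induction. Hence $F'$ is small by Lemma~\ref{L:vanish}.

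\smallskip
\emph{Case 2: $Z^\flat=Z$.} Choose a component $Z_1$ of $Z\cap\Y_M$ such that $G\cdot Z_1$ is dense in $Z$. It is toral by Section~\ref{SS:toral}, and we apply the notation of Section~\ref{S:local} to it. By \eqref{E:slice}, $Z_1+\fu_{\1}$ is the closure of $U_Q\cdot Z_1$. Hence $G\cdot(Z_1+\fu_{\1})=Z$. Let $F_1$ be $F\otimes_{\C[Z]}\C[Z_1]$ modulo its torsion. This is an admissible $L$-module.

We first show that $F_1^+$ is small. Take $k$, $s$ and $e$ from Proposition~\ref{P:local}. The module $F_1^+/D^sF_1^+$ is small by ($*$). By the long exact sequence, the kernels of $D^s$ on the groups $\HH^d_Q(F_1^+,M^*\otimes V)$ satisfy the required bound. For the images, put
\[
E=S^{\le k}(\fu_{\1}^*)\otimes M^*\otimes\Lambda^\bullet(\fg_{\1}).
\]
As a $G$-module, $V$ is a summand of $\Lambda^\bullet(\fg_{\1})\otimes V_0(\lambda_V)$. Proposition~\ref{P:local}(a), \eqref{E:ucoh}, \eqref{E:kostant} and Lemma~\ref{L:count} now give
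\begin{align*}
\sum_V&w(\lambda_V)\dim\big(D^s\cdot\HH^d_Q(F_1^+,M^*\otimes V)\big)\\
&\lesssim\sum_{j=0}^k\sum_\lambda w(\lambda)\dim\big((F_1)_{d+e-j}\otimes E\otimes\HH^\bullet(\fu_{\0},V_0(\lambda))\big)^L\\
&\lesssim\sum_{j=0}^k\big|(F_1)_{d+e-j}\otimes E\big|_L
\lesssim d^{\,\kappa(Z_1)+\epsilon\rho(Z_1)-1}\le d^{\,m_\epsilon-1}.
\end{align*}
Thus $F_1^+$ is small.

Next we show that $\widetilde F=\Ind_Q^GF_1^+$ is small. By \eqref{E:slice}, the irreducible variety
\[
\widetilde Z=G\times_Q\big((Z_1)_D+\fu_{\1}\big)=G\times_L(Z_1)_D
\]
has two descriptions. The first shows that it is proper and surjective over the open set $D\ne0$ of $Z$. The second shows that it is affine. So it is finite over that open set. For $q>0$, the module $R^q\Ind_Q^GF_1^+$ is therefore supported in $Z\cap\{D=0\}$, and it is small by ($*$). The spectral sequence of Lemma~\ref{L:induce} shows that $\widetilde F$ is small.

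Finally we return to $F$. Let $K\subseteq\widetilde K$ be the function fields of $Z$ and $\widetilde Z$. The pullback of $F$ to $\widetilde Z$ and the sheaf defined by $F_1^+$ are $G$-equivariant, and their restrictions to $(Z_1)_D$ agree modulo torsion. So the torsion free $\C[Z]$-module $\widetilde F$ has generic fibre $F\otimes_{\C[Z]}\widetilde K$. The trace splits $\widetilde K=K\oplus K'$, compatibly with $G$ and with dilations. Inside the generic fibre put
\[
F_a=\widetilde F\cap F,\qquad F_b=\widetilde F\cap(F\otimes_{\C[Z]}K').
\]
The inclusions $F_a\oplus F_b\subseteq\widetilde F$ and $F_a\subseteq F$ have torsion cokernels, which are small by ($*$). Hence $F_a\oplus F_b$, then $F_a$, and then $F$ are small.
\end{proof}

\subsection{The Lower Bound}

\begin{prop}\label{P:lower}
Let $Z\ne\{0\}$ be a toral cone in $\Y_M$. Then
\[
|P_d|_G\gtrsim d^{\,\kappa(Z)+\epsilon\rho(Z)-1}.
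\]
\end{prop}

\begin{proof}
Use the notation of Section~\ref{S:local}, and write $\W(N)=\W(\C[Z],N)$. The $\gamma$-weights of $\fu^*$ are negative, so $\W(N)$ is a free $\C[Z]$-module of finite rank. For general $x\in Z$, the kernel of $x^2$ on $M^*$ is $(M^*)^{T_Z}$. Since $x\in\Y_{M^*}$, the cohomology of $x$ on this kernel is nonzero. By Proposition~\ref{P:local}(b), the cohomology of $\W(M^*)$ has support $Z$. Lemma~\ref{L:count} gives
\begin{equation}\label{E:lower1}
|\HH^d(\W(M^*))|_L\gtrsim d^{\,\kappa(Z)+\epsilon\rho(Z)-1}.
\end{equation}

We claim that there is an integer $i_0$ such that, for every injective module $I$,
\begin{equation}\label{E:lower2}
\HH^i(\W(I))=0\ \text{ for } i>i_0,\qquad|\HH^\bullet(\W(I))|_L\lesssim|I|_G .
\end{equation}
The module $I$ is a summand of $N=\Hom_{U(\fg_{\0})}(U(\fg),I)$. Symmetrization identifies $N$ with $\Lambda^\bullet(\fg_{\1}^*)\otimes I$ as a $G$-module. An element of $\fg_{\1}$ acts on it as a contraction plus terms which raise the degree in $\Lambda^\bullet(\fg_{\1}^*)$. Decompose $\delta$ on $\W(N)$ by the change in this degree. The component of degree $-1$ is the Koszul differential computing
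\[
\Tor=\Tor^A_\bullet(\C[Z+\fu_{\1}],\C),
\]
which is a fixed finite dimensional graded $Q$-module. The component of degree $0$ is $\partial-\iota$. The operator $\iota$ induces zero, because elements of $A$ of positive degree kill $\Tor$. So the second page of the spectral sequence is $\HH^\bullet(\fu_{\0},\Tor\otimes I)^{T_Z}$. It lies in a bounded range of total degrees. As an $L$-module it embeds in $\Tor\otimes\HH^\bullet(\fu_{\0},I)$, so \eqref{E:kostant} proves the claim.

Apply the exact functor $\W$ to the injective resolution $M^*\to P_\bullet^*$. We obtain a first quadrant spectral sequence from the groups $\HH^i(\W(P_j^*))$ to $\HH^{i+j}(\W(M^*))$. By \eqref{E:lower2} and \eqref{E:step},
\[
|\HH^{d+i_0}(\W(M^*))|_L\lesssim\sum_{j=d}^{d+i_0}|P_j|_G\lesssim|P_d|_G .
\]
Together with \eqref{E:lower1}, this proves the proposition.
\end{proof}

\section{Basic Classical Lie Superalgebras}\label{S:basic}

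\subsection{}
Assume that $\fg$ has a nondegenerate invariant supersymmetric even form $(\ ,\ )$. Every semisimple element of $\fb$ is $U$-conjugate into $\ft$, so the set in \eqref{E:basic} is the constructible set $U\cdot\Y_M$.

\begin{theorem}\label{T:basic}
Let $\fg$ be basic classical. For every toral cone $Z$, the set $\Phi^+(Z)$ contains all positive roots which are not roots of $L_Z$. Consequently, $c_\F(M)=\dim(U\cdot\Y_M)$ for every $M\neq0$ in $\F$.
\end{theorem}

\begin{proof}
Write $L=L_Z$ and $U_L=U\cap L$. Suppose $\alpha\in\Phi^+\setminus\Phi^+(Z)$. Then $\alpha^\vee\in\ft$ kills $R_Z$. Since $U_L$ is unipotent, the fraction field of $R_Z$ is $\C(Z)^{U_L}$. By Rosenlicht's theorem this field separates general $U_L$-orbits (see \cite[Section 2.3]{PV}). So the vector field of $\alpha^\vee$ is tangent to the general orbits. Thus for general $x\in Z$ there is $e\in\fn$ with $[\alpha^\vee+e,x]=0$. As $\fn$ is orthogonal to $\ft$,
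\[
(\alpha^\vee,x^2)=(\alpha^\vee+e,x^2)=\tfrac12([\alpha^\vee+e,x],x)=0 .
\]
On $\ft$ the functional $(\alpha^\vee,-)$ is a nonzero multiple of $\alpha$. So $\alpha(x^2)=0$ on $Z$, and $\alpha$ is a root of $L$. This proves the first assertion.

By \eqref{E:dimZ}, it follows that $\kappa(Z)+\rho(Z)=\dim Z+\dim U/U_L$. For general $x\in Z$, the centralizer of $x^2$ in $G$ is $L$. If $u\in U$ and $u\cdot x\in Z$, then $u\cdot x^2\in\ft$, so $u$ fixes $x^2$ and lies in $U_L$. Hence $\dim(U\cdot Z)=\dim Z+\dim U/U_L$. Now apply Theorem~\ref{T:main}.
\end{proof}

\subsection{The Detecting Subalgebra}\label{SS:detect}
Let $\fg$ be $\gl(m|n)$, $\osp(m|2n)$, $D(2,1;\alpha)$, $G(3)$ or $F(4)$. An \emph{isotropic set} is a linearly independent set $I$ of pairwise orthogonal isotropic roots. Put
\[
\ff_I=\bigoplus_{\beta\in I}(\fg_\beta\oplus\fg_{-\beta}),
\]
and let $\ff_I^\circ$ consist of the elements with a nonzero component in each $\fg_\beta\oplus\fg_{-\beta}$. We use three facts which can be read off from the root systems.
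\begin{itemize}
\item[(1)] Up to the signs of their members, isotropic sets of the same size are $W$-conjugate.
\item[(2)] For $\beta,\beta'\in I$, no even root has the form $\pm\beta\pm\beta'$. In particular, the squares of $\ff_I$ lie in $\ft$.
\item[(3)] If $\alpha\in\Phi$ is orthogonal to an isotropic root $\beta$, then $\beta\pm\alpha$ are not roots.
\end{itemize}
For $|I|=k$, let $\rho_k$ be the number of $\alpha\in\Phi^+$ which are not orthogonal to all of $I$. Counting roots gives
\[
\rho_k=k(m+n-k-1)\ \text{ for }\gl(m|n),\qquad\rho_k=k(m+2n-2k-1)\ \text{ for }\osp(m|2n).
\]

Fix an isotropic set $I_0$ of maximal size. The detecting subalgebra is given by $\ff_{\1}=\ff_{I_0}$ and $\ff_{\0}=[\ff_{\1},\ff_{\1}]$. Since $\ff_{\0}$ is central in $\ff$, Proposition~\ref{P:cohsupp} recovers the rank variety description $\V_{(\ff,\ff_{\0})}(M)=\Y_M\cap\ff_{\1}$. Let $\V^k(M)$ be the part of this variety which lies in some $\ff_I^\circ$ with $I\subseteq I_0$ and $|I|=k$.

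\begin{theorem}\label{T:detect}
Let $\fg$ be as above and let $M\ne0$ be in $\F$. Then
\begin{itemize}
\item[(a)] $z_\F(M)=\dim\V_{(\ff,\ff_{\0})}(M)$;
\item[(b)] $c_\F(M)=\max\{\dim\V^k(M)+\rho_k\mid\V^k(M)\ne\emptyset\}$;
\item[(c)] $c_\F(M)\le\dim\X_M+\dim\V_{(\fg,\fg_{\0})}(M)$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1. If $x^2\in\ft$, then $x$ is conjugate under the centralizer of $x^2$ to an element of some $\ff_I^\circ$.}

The centralizer of $x^2$ in $\fg$ is a Levi subalgebra. Its derived algebra is a direct sum of ideals, each of which is simple contragredient or isomorphic to some $\mathfrak{sl}(p|p)$. The component of $x$ in each ideal has central square. Suppose this square is nonzero. Then the ideal is $\mathfrak{sl}(p|p)$, and the component is a pair of $p\times p$ matrices whose product is a nonzero scalar. Such a pair can be made diagonal by $SL_p\times SL_p$. If the square is zero, then by \cite[Theorem 4.2]{DS} the component is conjugate to a sum of root vectors for an isotropic set.

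\smallskip
\emph{Step 2. Let $|I|=k$, and let $C\subseteq\ff_I^\circ$ be an irreducible locally closed $T$-stable cone. Let $L$ be the centralizer of its squares, and let $Z$ be the closure of $L\cdot C$. Then $Z$ is toral, $\kappa(Z)=\dim C$ and $\rho(Z)=\rho_k$.}

The cone $Z$ is clearly toral, with $L_Z=L$. Let $\fl=\fg^{T_Z}$. After changing signs in $I$, we may assume that $x_\beta\ne0$ for all $\beta\in I$ and general $x\in C$. Choose $\xi=\sum_{\beta\in I}c_\beta\beta$ with generic $c_\beta>0$. Then $\langle\xi,\alpha^\vee\rangle=0$ only for roots $\alpha$ orthogonal to $I$. Choose $B$ so that the roots with $\langle\xi,\alpha^\vee\rangle<0$ are positive. Then $\fn\cap\fl=\fn'\oplus\fn''$, where $\fn'$ corresponds to such roots and $\fn''$ to roots orthogonal to $I$. By (3), $\fn''$ kills $C$.

We show that $\fn'$ acts with trivial stabilizer at a general $x\in C$, by an argument of Kempf--Ness type. Fix a Hermitian form on $\fg_{\1}$ invariant under a compact form of $G$ adapted to $T$, and write $y^*$ for the adjoint of $y\in\fg_{\0}$. Moving $x$ by $T$, we can arrange that $\|x_\beta\|^2-\|x_{-\beta}\|^2=c_\beta$ for all $\beta\in I$. By (2) we then have $\langle y\cdot x,x\rangle=\xi(y)$ for all $y\in\fg_{\0}$, where $\xi$ is extended by zero on the root spaces. For $0\ne e\in\fn'$ this gives
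\[
\|e^*\cdot x\|^2-\|e\cdot x\|^2=\xi([e,e^*])<0,
\]
so $e\cdot x\neq0$.

Let $\fl_{\0}^x$ be the stabilizer of $x$ in $\fl_{\0}$. Its orthogonal complement in $\fl_{\0}$ is $[x,\fl_{\1}]$, which lies in $\fl_{\0}^x$ because $x^2$ is central in $\fl$. So the orthogonal complement of $(\fb\cap\fl)+\fl_{\0}^x$ is $\fn\cap[x,\fl_{\1}]$. An element of this space is orthogonal to the root spaces of all roots orthogonal to $I$, since these lie in $\fl_{\0}^x$. Hence it lies in $\fn'$. It also kills $x$, so it is zero. Therefore $(B\cap L)\cdot x$ is dense in $L\cdot x$, and $\exp(\fn')\cdot C$ is dense in $Z$.

By (2), $[\fn',x]$ meets $\ff_I$ trivially. Hence $\dim Z=\dim C+\dim\fn'$. The restriction map $R_Z\to\C[C]$ is injective. So $\kappa(Z)\le\dim C$, and the weights of $R_Z$ lie in the span of $I$. The latter gives $|\Phi^+(Z)\cap\Phi_L|\le\dim\fn'$. By \eqref{E:dimZ}, both inequalities are equalities. Theorem~\ref{T:basic} accounts for the roots outside $\Phi_L$, none of which is orthogonal to $I$. Thus $\rho(Z)=\rho_k$.

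\smallskip
\emph{Step 3.} By Step 1, each component of $\Y_M$ arises as in Step 2 from some $C\subseteq\Y_M\cap\ff_I^\circ$. By (1), $C$ is conjugate to a subset of $\V^{|I|}(M)$. Conversely, each component of $\V^k(M)$ yields a toral cone in $\Y_M$. So (a) and (b) follow from Theorem~\ref{T:main} and \eqref{E:monotone}.

For (c), let $k_0$ be maximal with $\V^{k_0}(M)\ne\emptyset$. The variety $\X_M$ consists of the $x\in\Y_M$ with $x^2=0$. Using $T$ and dilations, we can degenerate a point of $\V^{k_0}(M)$ to a point of $\V^{k_0}(M)$ with square zero. By Step 2 and \eqref{E:dimZ}, the $G$-orbit of a square zero element of $\ff_I^\circ$ has dimension $|I|+\rho_{|I|}$. With Step 1 this gives
\begin{equation}\label{E:dimX}
\dim\X_M=k_0+\rho_{k_0}.
\end{equation}
Let $\tau\colon\ff_{\1}\to\ft$ be the squaring map. Its coordinates generate $\C[\ff_{\1}]^T$, so $\pi|_{\ff_{\1}}$ factors through $\tau$. Conversely, $\pi(x)$ determines $\tau(x)$ up to $W$. Proposition~\ref{P:cohsupp} and Step 1 therefore give
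\begin{equation}\label{E:dimV}
\dim\V_{(\fg,\fg_{\0})}(M)=\dim\tau\big(\V_{(\ff,\ff_{\0})}(M)\big).
\end{equation}
The fibres of $\tau$ on $\V^k(M)$ have dimension at most $k$. Hence
\[
\dim\V^k(M)+\rho_k\le k+\rho_k+\dim\V_{(\fg,\fg_{\0})}(M).
\]
Since $k+\rho_k$ increases with $k$, part (c) follows from (b) and \eqref{E:dimX}.
\end{proof}

\subsection{Complexity for Simple Modules}
The first case of the next result is \cite[Theorem 8.2.1]{BKN4}. The second was previously known in defect one \cite{ET1,ET2}.

\begin{cor}
Let $V$ be a simple module of atypicality $k$ for $\gl(m|n)$ or $\osp(m|2n)$. Then $z_\F(V)=2k$ and
\[
c_\F(V)=\dim\X_V+\dim\V_{(\fg,\fg_{\0})}(V)=
\begin{cases}
k(m+n-k+1),&\fg=\gl(m|n),\\
k(m+2n-2k+1),&\fg=\osp(m|2n).
\end{cases}
\]
\end{cor}

\begin{proof}
We use two known results. First, $\DS_xV=0$ if $x\in\ff_I^\circ$, $x^2=0$ and $|I|>k$ \cite{DS}, \cite[Theorem 2.1]{Se}. So $k_0\le k$ in the notation above. Second, $\dim\V_{(\fg,\fg_{\0})}(V)=k$ \cite{BKN2,Ku}. The image of $\V^j(V)$ under $\tau$ has dimension at most $j$. So \eqref{E:dimV} forces $k_0=k$, and $\tau(\V^k(V))$ has dimension $k$. Since $\V^k(V)$ is $T$-stable, it has dimension $2k$. Theorem~\ref{T:detect} now gives $z_\F(V)=2k$ and $c_\F(V)=2k+\rho_k$. By \eqref{E:dimX}, the latter equals $\dim\X_V+k$.
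\end{proof}

\section{Examples}\label{S:examples}

\subsection{Kac Modules}
Let $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ be a classical Lie superalgebra of Type I, and let $K(\lambda)=U(\fg)\otimes_{U(\fg_0\oplus\fg_1)}V_0(\lambda)$. The next result applies, in particular, to both the thick and the thin Kac modules of $\mathfrak p(n)$.

\begin{cor}
We have $c_\F(K(\lambda))=\dim\X_{K(\lambda)}$.
\end{cor}

\begin{proof}
The module $K(\lambda)$ is $\mathbb Z$-graded. So if $x_{-1}+x_1\in\Y_{K(\lambda)}$, then rescaling and passing to the limit gives $x_{-1}\in\Y_{K(\lambda)}$, as in \cite[Section 6.4]{BKN4}. Since $K(\lambda)$ is free over $\Lambda^\bullet(\fg_{-1})$, we get $x_{-1}=0$. Hence $\Y_{K(\lambda)}=\X_{K(\lambda)}$. Every component $Z$ then has $L_Z=G$, so $\kappa(Z)+\rho(Z)=\dim Z$ by \eqref{E:dimZ}.
\end{proof}

The inequality in Theorem~\ref{T:detect}(c) can be strict. For $\gl(2|2)$, let $M$ be the direct sum of $K(0)$ and a simple module of atypicality one. By \cite{BKN4}, both summands have complexity $4$, while $\dim\X_M=4$ and $\dim\V_{(\fg,\fg_{\0})}(M)=1$.

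\subsection{\texorpdfstring{The $\mathfrak q(2)$ Case}{The q(2) Case}}
Let $\fg=\mathfrak q(2)$. Here $G=GL_2$ acts on $\fg_{\1}=\gl_2$ by conjugation, and $x^2$ is the square of the matrix $x$. The action is stable, and the odd part of the detecting subalgebra is the space $\mathfrak d$ of diagonal matrices.

\begin{prop}
For $\mathfrak q(2)$, the identity \eqref{E:conjc} fails for the trivial module, and \eqref{E:conjz} fails for a two dimensional module.
\end{prop}

\begin{proof}
The square of a $2\times2$ matrix is diagonal exactly when the matrix is diagonal or has trace zero. So $\Y_\C=\mathfrak d\cup\mathfrak{sl}_2$. For $Z=\mathfrak d$, the group $L_Z=T$ acts trivially, so $\kappa(Z)=2$ and $\rho(Z)=0$. For $Z=\mathfrak{sl}_2$ we have $L_Z=G$. The ring $R_Z$ is generated by the determinant and one coordinate of nonzero weight, so $\kappa(Z)=2$ and $\rho(Z)=1$. Thus $c_\F(\C)=3$. However, $\X_\C$ is the nilpotent cone and $\V_{(\fg,\fg_{\0})}(\C)=\C^2$, so the right side of \eqref{E:conjc} equals $4$.

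Now let $M=\C^{1|1}$, and fix a nonzero odd operator $J$ on $M$ with $J^2=0$. Let $\fg_{\0}$ act by zero and let $x\in\fg_{\1}$ act by $\operatorname{tr}(x)J$. Then $\Y_M=\mathfrak{sl}_2$, so $z_\F(M)=2$. But $\V_{(\ff,\ff_{\0})}(M)=\mathfrak d\cap\mathfrak{sl}_2$ has dimension $1$.
\end{proof}

\end{document}
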